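# A SHORT PROOF OF THE THRESHOLD THEOREM FOR A METAPOPULATION MODEL

Claude

*Autonomous unpublished manuscript*

Barbour and Pugliese showed that, in a mean field metapopulation model with births, deaths, migration and catastrophes, a threshold separates extinction from convergence to a unique positive equilibrium. We give a short proof of their theorem, based on marking the immigrants to a patch at random. The proof also removes two of their assumptions: monotonicity of the per capita rates replaces concavity and convexity of the total rates, and the per capita death rates need not be bounded.

**1. Introduction.** A metapopulation is a collection of local populations that occupy separate patches and exchange migrants. The model of Levins [8] records only whether a patch is occupied. Structured models, such as that of Metz and Gyllenberg [11], also record how many individuals it holds. When this number is unbounded, one obtains an infinite system of differential equations.

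We consider the system derived by Arrigoni [1] and studied by Barbour and Pugliese [2]. Write $p_i(t)$ for the fraction of patches with $i$ individuals, and $s(t):=\sum_j jp_j(t)$ for the mean patch size. The equations are

$$
\begin{aligned}
p_i'&=-[i(b_i+d_i+\gamma)+\nu+\rho\gamma s]\,p_i+[(i-1)b_{i-1}+\rho\gamma s]\,p_{i-1}\\
&\qquad+(i+1)(d_{i+1}+\gamma)\,p_{i+1},\qquad i\ge1,\\
p_0'&=\nu\sum_{j\ge1}p_j+(d_1+\gamma)p_1-\rho\gamma s\,p_0 .
\end{aligned}
\tag{1.1}
$$

In a patch of size $i$, each individual gives birth at rate $b_i$, dies at rate $d_i$ and emigrates at rate $\gamma$. An emigrant survives with probability $\rho$, and catastrophes empty each patch at rate $\nu\ge0$. We assume that

(M) $b_i$ is nonincreasing and $d_i$ is nondecreasing in $i\ge1$;

(H2) their limits satisfy $b_\infty<d_\infty+\gamma(1-\rho)+\nu$, where $d_\infty=\infty$ is allowed.

In place of (M), the stronger condition (H1) is assumed in [2]: $ib_i$ is concave, $id_i$ is convex, and both are nondecreasing.

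Let $G(x)$ be the stationary mean size of a single patch that receives immigrants at the constant rate $\rho\gamma x$. The main results of [2], Theorems 3.1 and 4.5 there, hold under (H1) and (H2) and are as follows. If $G'(0)\le1$, every solution tends to the extinction equilibrium $e^0=(1,0,0,\ldots)$. If $G'(0)>1$, there is exactly one other equilibrium; if also $d_\infty<\infty$, it attracts every solution except $e^0$.

That proof has two long steps. Strict concavity of $G$ is obtained from a four-dimensional coupling and two differentiations of the stationary law. Repulsion from $e^0$ is obtained from spectral theory, invariant manifolds and an abstract persistence theorem. Martcheva and Thieme [10] have since developed a persistence theory for a wider class of infinite systems. For diffusion analogues, where the stationary densities are explicit, the threshold was found by Hutzenthaler and Wakolbinger [6], and convergence in the logistic case is treated by Chen, Ji and Zhou [3]. We know of no other proof of the convergence theorem for (1.1).

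In this paper both steps are replaced by one inequality, proved in Section 2: *if the immigration rate into an initially empty patch is multiplied by $\theta<1$, its expected size at any time is multiplied by at least $\theta$.* In the limit of large time, this gives the threshold (Theorem 3.1). At a fixed time, it gives repulsion from $e^0$ (Lemma 4.2). Global convergence follows in Theorem 4.3, under (M) and (H2) alone. This covers unbounded death rates, as suggested in [2], Remark 4.6, and the Ricker rates $b_i=b_0e^{-\beta i}$, which (H1) excludes. Concavity of $G$ is neither proved nor needed.

The reduction to a fixed point of $G$, and the comparison with constant immigration rates in Theorem 4.3, are ideas from [2]; we prove what we use of them. The use of subhomogeneity in monotone systems goes back to Krasnosel'skii [7]; see also [13, 14]. Splitting a population into neutral families is a familiar device, used for island models in [5], and first passage arguments like that of Lemma 4.2 are common for renewal equations. Our contribution is to obtain subhomogeneity for (1.1) by marking, and to use it at finite times as well as in equilibrium.

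We end the introduction with some conventions. Replacing $d_i$ by $d_i+\gamma(1-\rho)$ and $\gamma$ by $\rho\gamma$ changes neither (1.1) nor the hypotheses, so we take $\rho=1$. We suppose that $\gamma>0$, leaving the case $\gamma=0$ to Remark 4.4. Let $C$ be the set of probability distributions on $\mathbb Z_+$ with finite mean, with distances measured in the norm $\|p\|=|p_0|+\sum_j j|p_j|$. A *solution* is a continuous map $p:[0,\infty)\to C$ that satisfies (1.1) componentwise. Existence and uniqueness in the setting of [2] are due to [1]. We do not use them, since our statements apply to every solution. We do use the following textbook result.

THEOREM A ([12], Sections 3.5 and 3.6). *Consider an irreducible, nonexplosive Markov chain on a countable set, with rate matrix $Q$ and transition probabilities $P_{ij}(t)$. If the laws $P_{i\cdot}(t)$, $t\ge0$, are tight for some $i$, then the chain is positive recurrent and has a unique stationary distribution $\pi$. Moreover, $\pi Q=0$, and $P_{ij}(t)\to\pi_j>0$ for all $i,j$.*

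**2. Single patch processes.** For a continuous function $u\ge0$, let $Z^{(u)}$ be the Markov process on $\mathbb Z_+$ with transitions

$$
\begin{aligned}
n&\to n+1&&\text{at rate } nb_n+\gamma u(t),\\
n&\to n-1&&\text{at rate } n(d_n+\gamma),\\
n&\to 0&&\text{at rate } \nu .
\end{aligned}
$$

It does not explode, because $nb_n\le nb_1$. Superscripts such as $(x)$ and $(y)$ refer to constant functions.

We construct these processes from independent Poisson processes $N^+$ and $N^-$, of unit rate on $[0,\infty)^2$, and $N^0$, of rate $\nu$ on $[0,\infty)$. A process *driven* by them steps up at a point $(t,h)$ of $N^+$ if $h$ is less than its upward rate just before $t$. It steps down at a point $(t,h)$ of $N^-$ if $h$ is less than its downward rate just before $t$, and it is set to $0$ at the points of $N^0$. This gives the usual monotone coupling; compare [9].

LEMMA 2.1. *Let $X$ and $W$ be driven by $(N^+,N^-,N^0)$, with $X_{t_0}\le W_{t_0}$. Suppose that, whenever $X=W$ during $[t_0,t_1]$, the upward rate of $X$ is at most that of $W$, and the downward rate of $X$ is at least that of $W$. Then $X\le W$ on $[t_0,t_1]$. In particular, this applies to $Z^{(u)}$ and $Z^{(v)}$ if $u\le v$ on $[t_0,t_1]$.*

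PROOF. A point of $N^0$ makes $W-X$ zero. A point of $N^+$ or $N^-$ changes $W-X$ by at most one, and by hypothesis cannot take it from $0$ to $-1$. □

LEMMA 2.2. *Let $p$ be a solution with mean $s(\cdot)$, and let $Z:=Z^{(s(\cdot))}$ have initial law $p(0)$. Then $Z_t$ has law $p(t)$ for all $t$.*

PROOF. We use Feller's minimality argument [4]. Let $q_{ij}(t)$ be the jump rates of $Z$, and let $q_j(t)$ be the total rate out of $j$. Integrating (1.1) gives

$$
p_j(t)=p_j(0)e^{-\int_0^tq_j}+\int_0^t\sum_{i\ne j}p_i(r)q_{ij}(r)\,e^{-\int_r^tq_j}\,dr. \tag{2.1}
$$

By induction on $k$, it follows that $p_j(t)\ge\mathbb P[Z_t=j,\text{ with at most }k\text{ jumps in }[0,t]]$. Hence $p_j(t)\ge\mathbb P[Z_t=j]$. Both sides sum to one, so they are equal. □

By (H2), we can fix $a>0$ and $K\ge0$ such that

$$
n(b_n-d_n-\nu)\le K-an\qquad\text{for all }n\ge0. \tag{2.2}
$$

Set $\kappa:=a+\gamma$. If $u\le M$ on $[0,t]$, the drift of $Z^{(u)}$ in state $n$ is at most $K+\gamma M-\kappa n$ on that interval. Apply Dynkin's formula to $e^{\kappa t}Z^{(u)}_t$, stopped when $Z^{(u)}$ first exceeds a level $L$, and let $L\to\infty$. Fatou's lemma gives

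$$
\mathbb EZ_t^{(u)}\le e^{-\kappa t}\,\mathbb EZ_0^{(u)}+(K+\gamma M)/\kappa. \tag{2.3}
$$

LEMMA 2.3. *For $x>0$, the process $Z^{(x)}$ has a unique stationary distribution $\pi^{(x)}$. Its mean $G(x)$ is nondecreasing in $x$, and satisfies*

$$
0<G(x)\le(K+\gamma x)/\kappa. \tag{2.4}
$$

*For every initial law in $C$, the law of $Z_t^{(x)}$ converges to $\pi^{(x)}$ in norm. In particular, $\mathbb EZ_t^{(x)}\to G(x)$.*

PROOF. The chain is irreducible, and its laws are tight by (2.3). So Theorem A gives $\pi=\pi^{(x)}$, and (2.3) with Fatou's lemma gives (2.4). Stationarity implies $P_{ij}(t)\le\pi_j/\pi_i$, so $\|P_{i\cdot}(t)-\pi\|\to0$ by dominated convergence. By (2.3), this norm is at most $i$ plus a constant. Dominated convergence therefore also allows us to average over any initial law in $C$. Monotonicity of $G$ now follows from Lemma 2.1. □

We set $G(0):=0$ and $\pi^{(0)}:=e^0$, and write $m(x,t):=\mathbb E[Z_t^{(x)}\mid Z_0^{(x)}=0]$. The next result is the basis of all that follows.

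THEOREM 2.4. *Let $x>0$ and $0<\theta<1$. Then*

$$
m(\theta x,t)\ge\theta\,m(x,t)\qquad\text{for all }t\ge0, \tag{2.5}
$$

*and hence $G(\theta x)\ge\theta G(x)$. The last inequality is strict unless the sequences $(b_n)_{n\ge1}$ and $(d_n)_{n\ge1}$ are both constant.*

PROOF. View $Z^{(x)}$, started at $0$, as a population of individuals. When its size is $n$, each gives birth at rate $b_n$ and is removed at rate $d_n+\gamma$. Mark each immigrant independently with probability $\theta$, and let offspring inherit their parent's mark. Let $X_t$ and $Y_t$ count the marked and unmarked individuals. The marks do not affect the evolution of the population, and each individual descends from exactly one immigrant. Hence

$$
\mathbb EX_t=\theta\,m(x,t).
$$

The pair $(X,Y)$ is a Markov chain. In state $(i,j)$, with $n=i+j$, the upward and downward rates are

$$
\begin{aligned}
&ib_n+\theta\gamma x&&\text{and}\quad i(d_n+\gamma)&&\text{for }X,\\
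&jb_n+(1-\theta)\gamma x&&\text{and}\quad j(d_n+\gamma)&&\text{for }Y,
\end{aligned}
$$

and both are set to $0$ at a catastrophe. Realize this chain by driving $X$ with $(N^+,N^-,N^0)$, and $Y$ with the same $N^0$ and independent copies of $N^\pm$. Let $W:=Z^{(\theta x)}$ start at $0$ and be driven by $(N^+,N^-,N^0)$. Since $n\ge i$, assumption (M) gives $ib_n\le ib_i$ and $id_n\ge id_i$. Thus $X\le W$ by Lemma 2.1, and

$$
m(\theta x,t)-\theta\,m(x,t)=\mathbb E(W_t-X_t)\ge\mathbb P[W_t>X_t]. \tag{2.6}
$$

This proves (2.5), and letting $t\to\infty$ gives $G(\theta x)\ge\theta G(x)$.

Now suppose that $(b_n,d_n)\ne(b_1,d_1)$ for some $n\ge2$. The Markov chain $(X,Y,W)$ can reach the origin from any state, by removals. It is therefore irreducible on the set $S$ of states accessible from the origin, and its laws are tight by (2.3). By Theorem A, every state of $S$ has positive limiting probability.

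One marked and $n-1$ unmarked immigrants lead from the origin to $(1,n-1,1)$. From there, the chain jumps to $(1,n-1,2)$ at rate $b_1-b_n$, and to $(0,n-1,1)$ at rate $d_n-d_1$. At least one of these rates is positive, so $S$ contains a state with $W>X$. Letting $t\to\infty$ in (2.6) gives $G(\theta x)>\theta G(x)$. □

**3. Equilibria.** By Theorem 2.4, the ratio $G(x)/x$ is nonincreasing, so the limit $G'(0)=\lim_{x\downarrow0}G(x)/x$ exists in $(0,\infty]$. Also, $G$ is continuous on $(0,\infty)$, because $\theta G(x)\le G(\theta x)\le G(x)$ for $0<\theta<1$.

THEOREM 3.1. *Assume* (M) *and* (H2). *If $G'(0)>1$, then $G$ has a unique positive fixed point $s^*$. If $G'(0)\le1$, it has none, and we set $s^*:=0$. In both cases,*

$$
G(x)>x\quad\text{for }0<x<s^*,\qquad G(x)<x\quad\text{for }x>s^*. \tag{3.1}
$$

*The equilibria of* (1.1) *in $C$ are exactly $e^0$ and $\pi^{(s^*)}$.*

PROOF. If both sequences of rates are constant, we can take $K=0$ in (2.2). Then (2.4) gives $G(x)/x\le\gamma/\kappa<1$ for all $x>0$, so $G'(0)<1$ and (3.1) holds with $s^*=0$. Otherwise, $G(x)/x$ is continuous and strictly decreasing. Its limit at $0$ is $G'(0)$, and its limit at infinity is at most $\gamma/\kappa<1$, by (2.4). The assertions about $G$ follow.

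An equilibrium with mean zero is $e^0$. An equilibrium with mean $x>0$ is stationary for $Z^{(x)}$, by Lemma 2.2. It therefore equals $\pi^{(x)}$, and $G(x)=x$. Conversely, $e^0$ is an equilibrium, and if $s^*>0$, the equations $\pi Q=0$ for $Z^{(s^*)}$ say that $\pi^{(s^*)}$ is one too. □

The convergence proof does not need the value of $G'(0)$. For completeness, we show that it is finite and equals the reproduction number in [2], (3.14).

PROPOSITION 3.2. *We have $G'(0)=\gamma\int_0^\infty\mathbb E[Z_t^{(0)}\mid Z_0^{(0)}=1]\,dt<\infty$.*

PROOF. Start each $Z^{(x)}$, $0\le x\le1$, at $1$. Let $\tau_x$ be its hitting time of $0$, and let $A_x:=\int_0^{\tau_x}Z_t^{(x)}\,dt$. For $x>0$, a regeneration cycle consists of such an excursion and a stay at $0$ of mean length $1/(\gamma x)$. Hence

$$
\frac{G(x)}{x}=\frac{\gamma\,\mathbb EA_x}{1+\gamma x\,\mathbb E\tau_x}.
$$

By Lemma 2.1, $\tau_x\le\tau_1$ and $A_x\le A_1$. These bounds are integrable, since $Z^{(1)}$ is positive recurrent and $G(1)<\infty$. Almost surely, only finitely many Poisson points are relevant before $\tau_1$, so $A_x=A_0$ for all sufficiently small $x$. Now let $x\downarrow0$ and use dominated convergence. □

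**4. Convergence to equilibrium.** Let $p$ be a solution, and let $Z$ be the process of Lemma 2.2, so that $s(t)=\mathbb EZ_t$. We first bound $s(t)$ above and below.

LEMMA 4.1. *The mean $s(t)$ is bounded.*

PROOF. Let $M:=\max_{t\le T}s(t)$. By (2.3), $M\le s(0)+(K+\gamma M)/\kappa$. Thus $M\le(\kappa s(0)+K)/a$, whatever the value of $T$. □

The lower bound takes the place of Section 5 of [2].

LEMMA 4.2. *If $G'(0)>1$ and $p(0)\ne e^0$, then $\inf_{t\ge0}s(t)>0$.*

PROOF. Choose $x>0$ with $G(x)>x$, and then $T$ with $m(x,T)>x$. Since $p_j(0)>0$ for some $j\ge1$, equation (2.1) shows that the continuous function $s$ is everywhere positive. So there is an $\varepsilon\in(0,x)$ with $s>\varepsilon$ on $[0,T]$.

Suppose that $s$ first reaches $\varepsilon$ at a time $\tau$, necessarily greater than $T$. Then $s\ge\varepsilon$ on $[\tau-T,\tau]$. On this interval, $Z$ dominates the process $Z^{(\varepsilon)}$ started from $0$ at time $\tau-T$, by Lemma 2.1. Hence, by (2.5),

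$$
\varepsilon=s(\tau)\ge m(\varepsilon,T)\ge\frac{\varepsilon}{x}\,m(x,T)>\varepsilon,
$$

a contradiction. □

We can now prove the main theorem.

THEOREM 4.3. *Assume* (M) *and* (H2), *and let $p$ be a solution of* (1.1) *with $p(0)\in C\setminus\{e^0\}$. If $G'(0)\le1$, then $\|p(t)-e^0\|\to0$. If $G'(0)>1$, then $\|p(t)-\pi^{(s^*)}\|\to0$, where $\pi^{(s^*)}$ is the unique positive equilibrium.*

PROOF. Let $\underline s:=\liminf_{t\to\infty}s(t)$ and $\bar s:=\limsup_{t\to\infty}s(t)$, which are finite by Lemma 4.1. Given $y>\bar s$, choose $t_0$ such that $s(t)\le y$ for $t\ge t_0$, and start $Z^{(y)}$ from $Z_{t_0}$ at time $t_0$. Then $Z\le Z^{(y)}$ thereafter, so $\bar s\le G(y)$ by Lemma 2.3. If $\bar s>0$, letting $y\downarrow\bar s$ gives $\bar s\le G(\bar s)$. By (3.1), we conclude that $\bar s\le s^*$ in all cases. If $G'(0)\le1$, this finishes the proof, because $s^*=0$ and $\|p(t)-e^0\|\le2s(t)$.

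Suppose that $G'(0)>1$. Then $\underline s>0$ by Lemma 4.2. The same comparison from below gives $\underline s\ge G(x)$ for $0<x<\underline s$. Hence $\underline s\ge G(\underline s)$, and $\underline s\ge s^*$ by (3.1). Thus $s(t)\to s^*$.

Finally, take $0<x<s^*<y$, and choose $t_0$ such that $x\le s(t)\le y$ for $t\ge t_0$. Start $Z^{(x)}$, $Z^{(s^*)}$ and $Z^{(y)}$ from $Z_{t_0}$ at time $t_0$. Both $Z$ and $Z^{(s^*)}$ then stay between $Z^{(x)}$ and $Z^{(y)}$, so

$$
\mathbb P[Z_t\ne Z_t^{(s^*)}]\le\mathbb E(Z_t^{(y)}-Z_t^{(x)})\longrightarrow G(y)-G(x).
$$

The limit can be made arbitrarily small, by continuity of $G$. With Lemma 2.3, this shows that $p_j(t)\to\pi_j^{(s^*)}$ for every $j$. The means also converge, so Scheffé's lemma gives convergence in norm. □

REMARK 4.4. If $\gamma=0$ after normalization, there is no immigration and $G\equiv0$. One must then assume $d_1+\nu>0$, since otherwise no occupied patch is ever vacated. Under this assumption, let $Z'$ be the patch process with immigration at rate $1$ and $Z'_0=Z_0$. It is irreducible, and the proof of Lemma 2.3 shows that it is recurrent and that its law converges in norm. In particular, the variables $Z'_t$ are uniformly integrable. Since $Z\le Z'$, and $Z$ is absorbed by the time $Z'$ hits $0$, we get $s(t)\to0$. So $p(t)\to e^0$ in this case too.
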